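\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}

\title{How can one build many $3$-spheres from a single polygon?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo and Wilson found polyhedral $3$-spheres with $5n+4$ vertices and $n^2$
bipyramids, and hence $2^{\Omega(n^2)}$ triangulations of the $3$-sphere with
$n$ vertices. We give a short proof, in which the sphere is assembled from
$n+1$ triangulations of one polygon.
\end{abstract}

\maketitle

\section{Introduction}

The number of combinatorial types of $n$-vertex triangulations of the
$3$-sphere is at most $2^{O(n^2\log n)}$; see Kalai~\cite{Kalai}. Pfeifle and
Ziegler~\cite{PZ} proved a lower bound of $2^{\Omega(n^{5/4})}$, and Nevo and
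Wilson~\cite{NW} raised it to $2^{\Omega(n^2)}$ by exhibiting polyhedral
spheres with quadratically many bipyramids as facets. Nevo, Santos and
Wilson~\cite{NSW} then simplified the construction, improved the constant, and
treated all odd dimensions.

The proofs in \cite{NW,NSW} start from a $3$-dimensional complex, either the
boundary of a cyclic polytope or the join of two paths. They select linearly
many subcomplexes, show by shelling that these are balls, work out which of
their faces are interior, and replace each ball by a cone. The proof below needs
no starting complex, no shelling and no boundary computation, and its only
calculation takes place in a plane polygon. There are three steps.
\begin{itemize}
\item Triangulate a polygon in $n+1$ ways, no two of which share a diagonal.
\item Bind these discs along their common boundary, like the pages of a book
opened through a full turn, and fill each gap between consecutive pages with a
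cone. This gives a simplicial $3$-sphere.
\item Wherever two adjacent triangles of a page form a quadrilateral whose other
diagonal is used nowhere else, merge the two tetrahedra on one side of it into a
bipyramid.
\end{itemize}

We obtain the following statement. Its case $b=n^2$ is \cite[Theorem~1.1]{NW}.

\begin{thm}\label{t:main}
Let $n\ge1$ and $0\le b\le 2n(n+1)$ be integers. There is a polyhedral
$3$-sphere with $5n+4$ vertices in which exactly $b$ facets are bipyramids and
all other facets are tetrahedra.
\end{thm}

As Nevo and Wilson observed, such spheres disprove a conjecture of
Erickson~\cite{Erickson} on the number of non-simplicial facets. Using both
sides of the pages extends the range to $b\le 4n^2+2n$, which recovers the best
constant of \cite{NSW}; see Remark~\ref{r:both}.

Several ingredients are borrowed. The quadrilaterals we use, and the merging of
tetrahedra over them, come from \cite{NW}. Keeping faces apart by the sums of
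their labels is done in \cite{NW,NSW}, and Lemma~\ref{l:merge} is a variant of
the intersection argument in \cite[Section~3]{NSW}. Stacking surfaces and coning
the cells between them appears in \cite{EKZ,PZ}, with surfaces of high genus.
Rotated zigzag triangulations of a polygon are the classical way to embed a
complete graph in a book~\cite{BK}. Our contribution is to build the sphere
directly from such pages (Lemma~\ref{l:book}). No result of these papers is used
in the proof.

The count of triangulations follows as in \cite{NW}. Given $v\ge9$, let
$n=\lfloor(v-4)/5\rfloor$ and $b=n^2$. Split each bipyramid either into two
tetrahedra along its equatorial triangle, or into three around the segment
joining its apexes. Since facets meet in common faces, no other facet contains
the vertex set of this triangle or segment, so all $2^{n^2}$ choices give
simplicial spheres. Their graphs on the $5n+4$ labelled vertices are different,
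and remain so after at most four stellar subdivisions of tetrahedra bring the
number of vertices to $v$. Thus there are at least $2^{n^2}/v!$ combinatorial
types.

\begin{cor}[Nevo--Wilson]
There are $2^{\Omega(v^2)}$ combinatorial types of triangulations of the
$3$-sphere with $v$ vertices. \qed
\end{cor}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Simplicial complexes are abstract, and a simplex
is identified with its vertex set. The join of complexes is denoted by $*$; in
particular, $q*X$ is the cone over $X$ with apex $q$. We use the standard fact
that the join of two circles is a $3$-sphere.

A \emph{polyhedral $3$-sphere} is a finite regular cell decomposition of $S^3$
in which every closed cell is combinatorially a convex polytope, and any two
closed cells meet in a common, possibly empty, face. As in \cite{NW}, no convex
realization is required. The $3$-cells are called \emph{facets}. It suffices to
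check the intersection condition for facets, since it passes to their faces.

A \emph{bipyramid} is the $3$-polytope formed by two tetrahedra with a common
triangle, its \emph{equator}. The two vertices off the equator form its
\emph{missing edge}; every other pair of its vertices is an edge.

A \emph{triangulation} of a convex polygon $P$ is a subdivision into triangles
by non-crossing diagonals, regarded as a simplicial complex on the vertices
of~$P$. It is a disc bounded by the cycle $\partial P$.

\section{Construction of the polyhedral sphere}

The first lemma turns triangulations of a polygon into a sphere.

\begin{lemma}\label{l:book}
Let $n\ge1$, and let $D_0,\dots,D_n$ be triangulations of a convex polygon $P$
with at least four vertices, no two of which share a diagonal. Put
$D_{n+1}=D_0$, and let $q_0,\dots,q_n$ be new vertices. Then
\[
K=\bigcup_{a=0}^{n} q_a*(D_a\cup D_{a+1})
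\]
is a simplicial $3$-sphere.
\end{lemma}

\begin{proof}
Each triangle of $D_a$ has a diagonal of $P$ as a side, so any two of the discs
$D_0,\dots,D_n$ meet exactly in $\partial P$. Take further vertices
$p_0,\dots,p_n$, and homeomorphisms of discs $D_a\to p_a*\partial P$ that are
the identity on $\partial P$. Together, extended over the cones with apexes
$q_a$, they map $K$ homeomorphically onto the join of $\partial P$ with the
cycle $p_0q_0p_1q_1\cdots p_nq_n$. This join is a $3$-sphere.
\end{proof}

The second lemma says when pairs of tetrahedra can be merged.

\begin{lemma}\label{l:merge}
Let $K$ be a simplicial $3$-sphere, and let each of $F_1,\dots,F_b$ be a union
of two tetrahedra of $K$ with a common triangle. Suppose that no two $F_i$ share
a tetrahedron, and that their missing edges are distinct and are not edges
of~$K$. Then the bipyramids $F_i$ and the remaining tetrahedra of $K$ are the
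facets of a polyhedral $3$-sphere with the same vertices as $K$.
\end{lemma}

\begin{proof}
The equator of $F_i$ lies in only two tetrahedra of $K$, those of $F_i$. So
erasing the equators leaves a regular cell decomposition with the stated facets,
and no equator lies in two facets.

Let $F\ne G$ be facets, and let $W$ be the set of their common vertices. Any two
vertices of $W$ are adjacent in $K$, for otherwise they would form the missing
edge of both $F$ and $G$. Hence $W$ lies in a tetrahedron of $F$ and in a
tetrahedron of $G$, and so $F\cap G$ is the simplex $W$. As it lies in two
facets, it is not an equator, and is therefore a face of both.
\end{proof}

It remains to choose the triangulations.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $P$ be a convex polygon with vertices labelled cyclically by $\Z/(4n+3)$.
For each $a\in\{0,\dots,n\}$, the nested diagonals
\[
C(a,u)=\{2a-u,\ 2a+u\},\qquad u\in[2n],
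\]
cut $P$ into the triangle $\{2a-1,2a,2a+1\}$ and the $2n$ quadrilaterals
\[
Q(a,u)=\{2a-u-1,\ 2a-u,\ 2a+u,\ 2a+u+1\},\qquad u\in[2n];
\]
see Figure~\ref{f:page}. The two diagonals of $Q(a,u)$ are
\[
R(a,u)=\{2a-u-1,\ 2a+u\}\quad\text{and}\quad E(a,u)=\{2a-u,\ 2a+u+1\}.
\]
Let $D_a$ be the triangulation of $P$ by all the $C(a,u)$ and $R(a,u)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2]
\foreach \x in {-5,...,5}{
  \node at ({90-360*(\x)/11}:1.17) {$\x$};
  \draw ({90-360*(\x)/11}:1) -- ({90-360*(\x+1)/11}:1);
}
\foreach \y in {1,...,4}{
  \draw[very thick] ({90+360*\y/11}:1) -- ({90-360*\y/11}:1);
  \draw ({90+360*(\y+1)/11}:1) -- ({90-360*\y/11}:1);
  \draw[dashed] ({90+360*\y/11}:1) -- ({90-360*(\y+1)/11}:1);
}
\end{tikzpicture}
\caption{The page $D_0$ for $n=2$, with diagonals $C(0,u)$ (thick) and $R(0,u)$
(thin). The dashed segments are the missing edges $E(0,u)$. The other pages are
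rotations of this one.}
\label{f:page}
\end{figure}

The labels of $R(a,u)$, $C(a,u)$ and $E(a,u)$ add up to $4a-1$, $4a$ and $4a+1$,
respectively. These integers lie between $-1$ and $4n+1$, so the sum modulo
$4n+3$ determines both $a$ and the letter $R$, $C$ or $E$. For a fixed letter
and a fixed $a$, different values of $u$ give different diagonals. Therefore
\begin{equation}\label{e:distinct}
\text{all the diagonals $R(a,u)$, $C(a,u)$, $E(a,u)$ of $P$ are distinct.}
\end{equation}

By \eqref{e:distinct}, no two $D_a$ share a diagonal, so Lemma~\ref{l:book}
gives a simplicial $3$-sphere $K$ with $(4n+3)+(n+1)=5n+4$ vertices. Let
$F(a,u)$ be the cone with apex $q_a$ over the two triangles of $D_a$ in
$Q(a,u)$. These $2n(n+1)$ bipyramids have no tetrahedra in common, and their
missing edges are the $E(a,u)$. By \eqref{e:distinct} again, the missing edges
are distinct and lie in none of $D_0,\dots,D_n$, so they are not edges of $K$.
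Apply Lemma~\ref{l:merge} to any $b$ of the $F(a,u)$.
\end{proof}

\begin{remark}\label{r:both}
The other side of the pages gives $2n^2$ more bipyramids. For $a\in[n]$ and
$u\in[2n]$, take the cone with apex $q_{a-1}$ over the two triangles of $D_a$
that contain $C(a,u)$. No tetrahedron is used twice, since no triangle of $D_a$
contains two of the $C(a,u)$, and the bipyramids above use the triangles of
$D_a$ only with the apex $q_a$. The new missing edge is the diagonal
$\{2a-u-1,\ 2a+u-1\}$. These diagonals are distinct, and their sums $4a-2$ are
residues not used above. So Lemma~\ref{l:merge} applies to both families at
once, and Theorem~\ref{t:main} holds for all $b\le4n^2+2n$. On $v=5n+4$ vertices
this is $(4/25-o(1))v^2$ bipyramids, the number obtained in \cite{NSW} from the
cyclic polytope.
\end{remark}

\end{document}
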